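\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title{Repulsion and the breakdown of correlated many-particle tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $N$ repulsive bosons, released from the ground state of one well of a fixed double well, cease to tunnel as a unit when $N$ is large. For contact, soft-core and hard-core Coulomb interaction, the time-averaged probability to find them all in the same well is $O(N^{-1/10}\ln N)$, uniformly in the interaction strength. At fixed $N$, its long-time average vanishes in the limit of strong Coulomb repulsion, but not of strong contact repulsion. For attractive contact interaction the probability instead tends to one as $N\to\infty$, uniformly in time.
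\end{abstract}

\maketitle

Interactions can force quantum particles to cross a barrier together, even when the particles repel each other. Energy conservation stabilizes repulsively bound pairs \cite{Winkler}, and their second-order tunneling has been observed with cold atoms \cite{Foelling}. The passage from single-particle to pair tunneling has been mapped out numerically \cite{Zoellner,Hunn}, and its $N$-particle version underlies proposals to create macroscopic superpositions \cite{Carr,Vanhaele}. Brugger, Dittel and Buchleitner \cite{BDB} compared three interaction potentials for two bosons, by numerical diagonalization over a finite range of couplings. They found correlated tunneling except near isolated resonances, which are more numerous for long-range forces. They conjectured that such resonances take over when the long-range interaction or the particle number grows, leaving at most partial correlations. Later work on this setting rests on simulations \cite{Saha} or on a two-mode model \cite{Bardin}, and does not decide the conjecture. The closest rigorous result known to us is that of Shiraishi and Tasaki \cite{ST} on the expansion of a lattice gas from half of its container. It gives exponentially small bounds for free fermions, but for interacting particles it assumes a nondegenerate spectrum, together with a special lattice symmetry or a hypothesis on the eigenstates.

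Here we prove the conjectured loss of full correlation for repulsive particles, and disprove it for attractive ones. We treat the continuum Hamiltonian of Ref.~\cite{BDB} for every $N$, every repulsive coupling and every finite barrier, with no truncation and no spectral hypothesis. The mechanism is that the initial state is a turning point of a collective motion: its momentum towards the barrier vanishes, while its pressure on the barrier does not. A system spends little time near a turning point. We make this precise with a positive commutator estimate, in the tradition of Lavine and Mourre \cite{Lavine,Mourre}, whose constants depend on neither $N$ nor the coupling.

Consider $N\ge2$ bosons between hard walls at $x=0$ and $x=1$. With $\hbar=1$ and $m=1/2$,
\begin{equation}
H=K+\cV+W=-\sum_i\partial_i^2+\sum_iV(x_i)+U\sum_{i<j}w(x_i-x_j),
\end{equation}
where $w(r)$ is $\delta(r)$ (contact), $(r^2+\Delta^2)^{-1/2}$ (soft core), or $1/|r|$ (hard core). Until stated otherwise $U\geq0$, with $U>0$ for the hard core. The potential $V\ge0$ may be any function of finite total variation $\nu$. In the double well of Ref.~\cite{BDB}, $V=W_0$ on $(\ell,\ell+b)$ and $V=0$ elsewhere, with $2\ell+b=1$.

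We define $H$ through its quadratic form $H[\psi]=H[\psi,\psi]$, on the symmetric functions in the Sobolev space $H^1_0$ with finite interaction energy. Its spectrum is discrete, and $H\geq K\ge\pi^2N$. Operator inequalities are meant in the form sense. We often use that, for Hermitian forms, $|B[\psi]|\le A[\psi]$ for all $\psi$ implies $|B[\psi,\psi']|\le A[\psi]^{1/2}A[\psi']^{1/2}$.

The protocol is as follows. The particles are prepared to the left of a hard wall at $c\in(0,1)$, which is removed at $t=0$. Let $E_n(a)$ be the ground-state energy of $n$ bosons confined to $(0,a)$, and put $E=E_N(c)$. Let $P_{\rm L}(t)$ and $P_{\rm R}(t)$ be the probabilities to find all particles in $(0,c)$ and in $(1-c,1)$, respectively. Fully correlated tunneling means $P_{\rm L}+P_{\rm R}\approx1$ at all times. The choice $c=\ell$ is the quench of Ref.~\cite{BDB}, and the two intervals are then the two wells. For $c=1/2$ they are the two halves of the box.

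We measure the escape by the mean overshoot $Y=Y_c$, where
\begin{equation}
Y_a=\frac1N\sum_i(x_i-a)_+ ,\qquad\text{and we set}\qquad h=\frac1{\sqrt{NE}}\le\frac1{\pi N},\qquad T_0=\sqrt{\frac NE}\le\frac1\pi .
\end{equation}
Here $h$ acts as an effective Planck constant, and $T_0$ is the time scale on which a particle of energy $E/N$ traverses the box. Let $\Omega(\eps)=\sqrt\eps\,(2-\ln\eps)$ for $0<\eps\le1$, and $\Omega(\eps)=2$ for $\eps\ge1$. This function is concave and nondecreasing. The letters $C$ and $p$ denote positive constants that may change from line to line, and that depend only on $V$, $c$ and $\Delta$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\eps\ge h^{1/5}$. Let the normalized initial state $\psi_0$ be confined to $(0,c)$, with $H[\psi_0]\le(1+\eps)E$. Then, for every time interval $I$ of length $|I|\ge T_0$,}
\begin{equation}\label{main}
\frac1{|I|}\int_I\Prob_t(Y\le\eps^4)\,dt\le C\,\Omega(\eps).
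\end{equation}
\emph{If $V(x)=V(1-x)$, the same bound holds for the mirror image of $Y$.}
\medskip

For the ground state in a symmetric double well, the choice $\eps=h^{1/5}$ gives
\begin{equation}\label{cor}
\frac1{|I|}\int_I(P_{\rm L}+P_{\rm R})\,dt\le C\min\left\{\frac{\ln(NE)}{(NE)^{1/20}},\ \frac{\ln N}{N^{1/10}}\right\}.
\end{equation}
The interval may be arbitrarily long or late, so the bound covers the very slow time scale of collective tunneling. Moreover, $U$ may depend on $N$ in any way. For contact or soft-core interaction with $U=O(1/N)$, the energy per particle stays below a sufficiently high barrier, so \eqref{cor} applies in the tunneling regime proper. The loss of correlation is also extensive. For $c=1/2$ and $h^{4/5}\le\sigma\le1/2$, Eq.~\eqref{main} bounds by $C\sigma^{1/8}\ln(1/\sigma)$ the averaged probability that either half holds at most $\sigma N$ particles.

To prove Theorem 1, we first examine how the energy responds to a compression. Put $\beta=\nu^2/4$, and fix a smooth function $g\ge0$ on $[0,1]$ with $g(1)=0$ and
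\[
g(x)=\int_0^xe^{\beta y^2}dy\qquad\text{for }x\le(1+c)/2 .
\]
The convex exponent, familiar from Carleman estimates, will control the force exerted by the barrier. The flow $\Phi_\theta$ of $g$ preserves $[0,1]$ and defines the unitary group
\[
(S_\theta\psi)(\vec x)=\psi(\Phi_\theta x_1,\dots,\Phi_\theta x_N)\prod_i\Phi_\theta'(x_i)^{1/2},\qquad
S_\theta=e^{i\theta D},\qquad D=-i\sum_i\Big[g(x_i)\partial_i+\tfrac12g'(x_i)\Big].
\]
For $\theta>0$ it moves all particles to the left. Write $H_\theta[\psi]=H[S_\theta\psi]$.

\medskip\noindent\textbf{Lemma 1.} \emph{For every particle number, $G=dH_\theta/d\theta|_{\theta=0}$ exists, $|G[\psi]|\le CH[\psi]$, and}
\begin{equation}\label{taylor}
\big|(H_\theta-H_{\theta'}-(\theta-\theta')G)[\psi]\big|\le C\,|\theta-\theta'|\,\tau^{1/2}H[\psi]\qquad\text{for }|\theta|,|\theta'|\le\tau\le1 .
\end{equation}
\emph{If $\psi_a$ is a normalized $N$-particle ground state in $(0,a)$, with $c/2\le a\le c$, then $G[\psi_a]\ge pE_N(a)$.}

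\smallskip\noindent\emph{Proof.} After a change of variables,
\[
K[S_\theta\psi]=\sum_i\int|A_\theta(x_i)\partial_i\psi+B_\theta(x_i)\psi|^2,
\]
with smooth $A$ and $B$ that do not depend on $N$. Its first two $\theta$-derivatives are bounded by $C(K[\psi]+N\|\psi\|^2)\le CK[\psi]$.

In $W[S_\theta\psi]$, the potential $w(x-y)$ is replaced by $w(m_\theta(x,y)(x-y))$, with $m$ smooth and positive. The first two $\theta$-derivatives are bounded by $CW[\psi]$. For the Coulomb potentials this follows from $|rw'|+|r^2w''|\le Cw$, and for contact interaction from $\delta(mr)=\delta(r)/m$.

Let $\rho$ be the one-body density of $\psi$. Integration by parts gives
\[
\frac d{d\theta}\cV[S_\theta\psi]=-\int(g\rho)(\Phi_\theta x)\,dV(x).
\]
The Hoffmann-Ostenhof inequality $\|(\sqrt\rho)'\|^2\le K[\psi]$ \cite{HO} shows that $g\rho$ is H\"older continuous of order $1/2$, with norm at most $CK[\psi]$. This proves \eqref{taylor} and the bound on $|G|$.

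Now let $\psi$ be confined to $(0,c)$. The one-body part of $G$ is a sum over particles of the form
\[
\int\Big(2g'|f'|^2-\tfrac12g'''|f|^2\Big)dx-\int g|f|^2\,dV
=2\|\zeta'\|^2+\beta\|\zeta\|^2-\int\frac g{g'}|\zeta|^2\,dV,\qquad \zeta=e^{\beta x^2/2}f .
\]
Since $g/g'\le1$ and $\|\zeta\|_\infty^2\le\|\zeta\|\|\zeta'\|$, the last integral is at most $\nu\|\zeta\|\|\zeta'\|\le\|\zeta'\|^2+\beta\|\zeta\|^2$. The form is thus at least $\|\zeta'\|^2\ge p\|f'\|^2$.

The two-body part of $G$ has the pair potential $-U[g(x)-g(y)]w'(x-y)$, or $Ug'(x)\delta(x-y)$ for contact interaction. As $g'\geq1$,
\[
G[\psi]\ge pK[\psi]+Z[\psi],
\]
where $Z\geq 0$ is the pair sum of $U|rw'(r)|$, and $Z=W$ for contact interaction. Also for the hard core $Z=W$. In both cases the claim follows from $\cV\le CN\le CK$.

For the soft core, $|rw'(r)|\ge p\,[w(0)-w(r)]$ on $|r|\le1$. Hence $Z\ge p(W_{\max}-W)$, with $W_{\max}=Uw(0)N(N-1)/2$. A fixed product state in $(0,c/2)$ gives $E_N(a)\le CN+\gamma W_{\max}$, with a constant $\gamma<1$. Since $W[\psi_a]\le E_N(a)$, we get $Z[\psi_a]\ge pE_N(a)-CN$. A small multiple of this inequality, combined with $Z\ge0$ and $K\ge\pi^2N$, gives the claim. \hfill$\square$
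\medskip

Next, a state with a small overshoot cannot lie much below the confined ground state in energy.

\medskip\noindent\textbf{Lemma 2.} \emph{For $c/2\le a\le c$ and $\eps>0$,}
\begin{equation}\label{conf}
H\ge E_N(a)\,\big(1-C\eps-C\eps^{-3}Y_a\big).
\end{equation}

\noindent\emph{Proof.} Since $H\ge0$, we may assume that $\eps$ is small. We first show that, for $0\le k\le N$,
\begin{equation}\label{insert}
E_N(a)\le(1+C\eps)\,E_{N-k}(a+2\eps)+C\eps^{-2}\frac kN\,E_N(a).
\end{equation}
Compress the ground state of $N-k$ particles in $(0,a+2\eps)$ into $(0,a-2\eps)$, by $S_\theta$ with $\theta\le C\eps$. By Lemma 1 this multiplies its energy by at most $1+C\eps$.

The $k$-particle reduced state of $\psi_a$ has kinetic plus interaction energy at most $(k/N)E_N(a)$, and hence so does some pure symmetric state in $(0,a)$. Shrink and translate that state into $(a-\eps,a)$. Since $w(sr)\le w(r)/s$ for $s\le1$, and $k\sup V\le C(k/N)E_N(a)$, its energy is then at most $C\eps^{-2}(k/N)E_N(a)$.

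For contact interaction the two groups do not interact. For Coulomb interaction their mutual energy is at most $UNk\,w(\eps)\le C\eps^{-1}(k/N)E_N(a)$, because $E_N(a)\ge Uw(1)N(N-1)/2$. The groups occupy disjoint intervals, so symmetrizing their product leaves the energy unchanged. This proves \eqref{insert}.

Choose $j_1^2+j_2^2=1$, with $j_1=1$ for $x\le a+\eps$, $j_1=0$ for $x\ge a+2\eps$, and $|j_{1,2}'|\le C/\eps$. For $A\subset\{1,\dots,N\}$ put $J_A=\prod_{i\notin A}j_1(x_i)\prod_{i\in A}j_2(x_i)$, so that $\sum_AJ_A^2=1$. The IMS localization formula \cite{CFKS} reads
\[
H[\psi]=\sum_AH[J_A\psi]-\sum_i\int\big(j_1'^2+j_2'^2\big)(x_i)\,|\psi|^2 .
\]
At most $NY_a/\eps$ particles lie beyond $a+\eps$. The last term is therefore at most $C\eps^{-3}E_N(a)\,Y_a[\psi]$, and $|A|\le NY_a/\eps$ on the support of $J_A$. Dropping the nonnegative terms that involve particles in $A$ gives $H[J_A\psi]\ge E_{N-|A|}(a+2\eps)\|J_A\psi\|^2$. Insert \eqref{insert} and sum over $A$. \hfill$\square$
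\medskip

The two lemmas yield the two properties of a turning point: a positive force and a small momentum. From now on we use the scaled forms $\cH=H/E$, $\cH_\theta=H_\theta/E$ and $\cG=G/E$.

\medskip\noindent\textbf{Lemma 3.} \emph{There are positive constants $p_0,C_1,C_2,C_3$ such that, for all $\eps>0$,}
\begin{align}
\cG&\ge p_0-C_1(\cH-1)-C_2Y,\label{force}\\
\pm2h\sqrt\eps\,D&\le M_\eps:=\cH-1+C_3(\eps+\eps^{-3}Y).\label{mom}
\end{align}

\noindent\emph{Proof.} Let $\theta>0$ be small and $a=\Phi_{-\theta}c$. The state $S_{-\theta}\psi_a$ is confined to $(0,c)$, so Lemma 1 gives $E\le(1-p\theta+C\theta^{3/2})E_N(a)$. Hence $E_N(a)\ge(1+p\theta/2)E$. Compressing the ground state in $(0,c)$ gives $E_N(a)\le CE$.

Apply \eqref{conf} to $S_\theta\psi$, with a small parameter $\eps'$, and note that $S_\theta^\dagger Y_aS_\theta\le CY$. Together with \eqref{taylor}, this yields
\[
(1+C\theta^{3/2})\,\cH+\theta\,\cG\ \ge\ \cH_\theta\ \ge\ (1+p\theta/2)(1-C\eps')-C\eps'^{-3}Y .
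\]
Fix first $\theta$ and then $\eps'$ so small that $(1+p\theta/2)(1-C\eps')>1+C\theta^{3/2}$. Rearranging gives \eqref{force}.

For \eqref{mom}, let $Q=\sum_i\int_0^{x_i}g$. Then
\[
H[e^{i\alpha Q}\psi]\le H[\psi]+2\alpha D[\psi]+C\alpha^2N\|\psi\|^2 .
\]
The phase factor commutes with $Y$. Apply \eqref{conf}, with $a=c$, to $e^{i\alpha Q}\psi$, and take $\alpha=\mp\sqrt{\eps E/N}$. \hfill$\square$
\medskip

We can now describe the spectral structure. Correlated tunneling is usually carried by a doublet of eigenstates, at the initial energy, in which all particles share a well \cite{BDB}. The next theorem excludes such states for small $h$. It covers approximate eigenstates too, so degeneracies play no role.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\eps\ge h^{1/5}$ and $\lambda\le1+\eps$. Every normalized $\phi$ with $\|(\cH-\lambda)\phi\|\le h$ satisfies $\Prob_\phi(Y\le\eps^4)\le C\,\Omega(\eps)$.}

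\smallskip\noindent\emph{Proof.} We may assume that $\eps$ is small. Put $\|\psi\|_1^2=\cH[\psi]+\|\psi\|^2$. Then $\|\phi\|_1\le C$, and by Lemma 1 the $S_\theta$ with $|\theta|\le1$ are uniformly bounded in this norm.

Let $\chi=\chi(Y)\in[0,1]$ have Lipschitz constant $\kappa\ge1$ as a function of $Y$, so that $|\nabla\chi|^2\le\kappa^2/N$. The product rule gives
\begin{align*}
(\cH-\lambda)[\psi,\chi\phi]&=\langle\chi\psi|(\cH-\lambda)\phi\rangle+E^{-1}\!\int\nabla\chi\cdot(\phi\nabla\bar\psi-\bar\psi\nabla\phi),\\
(\cH-\lambda)[\chi\phi]&=\operatorname{Re}\langle\chi^2\phi|(\cH-\lambda)\phi\rangle+E^{-1}\|\phi\nabla\chi\|^2 .
\end{align*}
Consequently,
\begin{equation}\label{loc}
|(\cH-\lambda)[\psi,\chi\phi]|\le C\kappa h\|\psi\|_1,\qquad(\cH-\lambda)[\chi\phi]\le h+\kappa^2h^2 .
\end{equation}
We use two piecewise linear cutoffs. With $y_0=\min\{1,p_0/(2C_2)\}$, let $\chi_0$ fall from $1$ to $0$ on $[y_0/2,y_0]$, and let $\chi_1$ do so on $[\eps^4,2\eps^4]$. Put $v=\chi_0\phi$ and $u=\chi_1\phi=\chi_1v$. It suffices to bound $\|u\|^2$.

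(i) \emph{Averaging over compressions almost annihilates $v$.} For $h\le\tau\le\eps^2$, let $v_\theta=S_\theta v$ and $z=\tau^{-1}\int_0^\tau v_\theta\,d\theta$. For $\theta,\theta'\in[0,\tau]$, unitarity and \eqref{loc} give
\[
(\cH_{-\theta'}-\cH_{-\theta})[v_\theta,v_{\theta'}]=(\cH-\lambda)[S_{\theta-\theta'}v,v]-(\cH-\lambda)[v,S_{\theta'-\theta}v]=O(h).
\]
By Lemma 1, therefore,
\[
|\cG[v_\theta,v_{\theta'}]|\le C\min\{1,h/|\theta-\theta'|\}+C\tau^{1/2}.
\]
In the same way,
\[
(\cH-\lambda)[v_\theta,v_{\theta'}]=(\cH_{\theta'}-\lambda)[S_{\theta-\theta'}v,v]=O(h+\tau).
\]
Averaging over $\theta$ and $\theta'$ bounds $\cG[z]$ and gives $(\cH-1)[z]\le\eps+C\tau$. Since the flow moves particles to the left, $Y\le y_0$ on the support of $z$. Evaluating \eqref{force} in $z$, we obtain
\begin{equation}\label{z}
\frac{p_0}2\|z\|^2\le C\,\frac h\tau\Big(1+\ln\frac\tau h\Big)+C\eps .
\end{equation}

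(ii) \emph{The same compressions hardly change $u$.} By \eqref{loc} with $\kappa=\eps^{-4}$, and by $h\le\eps^5$, we have $(\cH-\lambda)[u]\le2\eps^2$. Also $Y\le2\eps^4$ on the support of $S_\theta u$, for all $\theta\ge0$. With Lemma 1 this gives
\[
M_\eps[S_\theta u]\le C\eps\,(\|u\|^2+\eps)\qquad\text{for }0\le\theta\le\eps^2 .
\]
The sesquilinear version of \eqref{mom} then yields, with a constant $C_4\ge1$,
\[
\|S_\theta u-u\|^2\le2\int_0^\theta|\langle u|DS_{\theta'}u\rangle|\,d\theta'\le C_4\,\frac{\theta\sqrt\eps}h\,(\|u\|^2+\eps).
\]
Choose $\tau=h/(4C_4\sqrt\eps)$. For small $\eps$ we have $h\le\tau\le\eps^{9/2}$, so this choice is admissible. It ensures $\|S_\theta u-u\|\le(\|u\|+\sqrt\eps)/2$ for $0\le\theta\le\tau$.

(iii) \emph{Comparison.} The flow changes $Y$ by at most $C\tau$, so $\|\chi_1v_\theta-S_\theta u\|\le C\tau\eps^{-4}\le C\sqrt\eps$. Averaging over $\theta$ and using (ii),
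\[
\|z\|\ge\|\chi_1z\|\ge\tfrac12\|u\|-C\sqrt\eps .
\]
Since $h/\tau=4C_4\sqrt\eps$, Eq.~\eqref{z} gives $\|u\|^2\le C\,\Omega(\eps)$. \hfill$\square$
\medskip

To pass from the spectrum to the dynamics, we must show that the quench puts little weight at high energies.

\medskip\noindent\emph{Proof of Theorem 1.} Again let $\eps$ be small. Use the scaled time $s=Et$, and write $\psi(s)=e^{-is\cH}\psi_0$. Energy conservation gives $\|\nabla\psi(s)\|^2\le2E$, and so
\[
\Big|\frac d{ds}\|Y\psi\|^2\Big|\le\frac4{E\sqrt N}\,\|Y\psi\|\,\|\nabla\psi\|\le Ch\,\|Y\psi\| .
\]
As $Y\psi_0=0$, it follows that $\|Y\psi(s)\|\le Ch|s|$.

Choose a smooth function $0\le f\le1$ that equals $1$ on $[0,1-\eps]$, vanishes outside $[-1,1]$, and has a Fourier transform with $\int|s\hat f(s)|\,ds\le C/\eps$. The Fourier representation of $\xi=f(\cH)\psi_0$ gives $\|Y\xi\|\le Ch/\eps\le C\eps^4$. Lemma 2 then implies $(1-\cH)[\xi]\le C\eps$.

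For $x\ge0$ we have $(1-x)_+\le(1-x)f(x)^2+\eps$. Hence $\langle(1-\cH)_+\rangle\le C\eps$ in the state $\psi_0$. Since $\langle\cH-1\rangle\le\eps$, also
\begin{equation}\label{tail}
\langle\psi_0|(\cH-1)_+\psi_0\rangle\le C\eps .
\end{equation}

It suffices to treat intervals of length $T_0$, which in scaled time are the intervals $[s_0,s_0+1/h]$. Fix a Schwartz function $\eta$ with $|\eta|\ge1$ on $[0,1]$ and with Fourier transform supported in $[-1,1]$. The vectors
\[
\phi_\lambda=\int\eta\big(h(s-s_0)\big)\,e^{i\lambda s}\,\psi(s)\,ds
\]
have spectral support in $|\cH-\lambda|\le h$. The measure $d\mu=h\|\phi_\lambda\|^2d\lambda/(2\pi\|\eta\|^2)$ is the distribution of $\cH$ in $\psi_0$, convolved with a probability density on $[-h,h]$.

Let $\Pi$ project onto $Y\le\eps^4$. We use Plancherel's identity, and then Theorem 2 for $\phi_\lambda/\|\phi_\lambda\|$, with $\eps+(\lambda-1)_+$ in place of $\eps$:
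\[
h\int_{s_0}^{s_0+1/h}\|\Pi\psi(s)\|^2ds\le\frac h{2\pi}\int\|\Pi\phi_\lambda\|^2d\lambda\le C\int\Omega\big(\eps+(\lambda-1)_+\big)\,d\mu(\lambda).
\]
By Jensen's inequality and \eqref{tail}, the right-hand side is at most $C\,\Omega(C\eps+h)\le C\,\Omega(\eps)$.

If $V$ is symmetric, the reflection commutes with $H$. Theorem 2, and with it the last display, then holds for the mirror image of $Y$ as well. \hfill$\square$
\medskip

These bounds also discriminate between the interaction types. Take a symmetric $V$ and the ground state $\psi_0$ in $(0,c)$. Let $q_n$ be the weights of the distinct eigenvalues of $H$ in $\psi_0$, and denote infinite-time averages by a bar. Since $P_{\rm L}(t)\ge|\langle\psi_0|\psi(t)\rangle|^2$,
\begin{equation}\label{ipr}
\overline{P_{\rm L}}\ \ge\ \sum_nq_n^2\ \ge\ \tfrac14E^{-N/2}.
\end{equation}
For the second inequality, note that at least half of the weight lies at energies up to $2E$. Because $H\geq K$, there are at most $E^{N/2}$ such levels, and the Cauchy--Schwarz inequality applies.

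For contact interaction, the modulus of a Slater determinant is a trial state without interaction energy, so $E\le CN^3$ for all $U$. For either Coulomb interaction, $E\ge Uw(1)N(N-1)/2$. Equations \eqref{cor} and \eqref{ipr} therefore give, at every fixed $N\ge2$,
\begin{equation}
\inf_{U\ge0}\ \overline{P_{\rm L}+P_{\rm R}}>0\quad\text{(contact)},\qquad
\lim_{U\to\infty}\overline{P_{\rm L}+P_{\rm R}}=0\quad\text{(soft and hard core)} .
\end{equation}
For two particles with Coulomb interaction we also have $E\le C(1+U)$, so that
\[
p\,U^{-1}\le\overline{P_{\rm L}+P_{\rm R}}\le C\,U^{-1/20}\ln U\qquad\text{for }U\geq2 .
\]
The windows of pair tunneling that separate the resonances in Ref.~\cite{BDB} thus close completely at large $U$. By \eqref{cor} and \eqref{ipr}, the number $1/\sum_nq_n^2$ of participating levels diverges as well. For contact interaction it stays bounded.

Repulsion is essential for these conclusions. An attractive cluster is protected against break-up by energy conservation, as is known from the scattering of quantum solitons \cite{WC}. Adapted to the double well, this idea gives a bound that is uniform in time.

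\medskip\noindent\textbf{Theorem 3.} \emph{In the double well of Ref.~\cite{BDB}, take contact interaction with fixed $U<0$, and start from the ground state in $(0,c)$, with $\ell\le c\le1/2$. Then $1-P_{\rm L}(t)-P_{\rm R}(t)=O(1/N)$, uniformly in $t$.}

\smallskip\noindent\emph{Proof.} On the line, McGuire's function $F=\exp(-\frac{|U|}4\sum_{i<j}|x_i-x_j|)$ solves $(K+W)F=e_NF$ for a constant $e_N$ \cite{McGuire}. Therefore
\begin{equation}\label{gs}
(H-e_N)[\psi]=\int F^2\,|\nabla(\psi/F)|^2+\cV[\psi].
\end{equation}
Under the weight $F^2$, the center of mass $X$ is uniform. The gaps $y_k$ between neighboring particles are independent exponential variables, with rates $r_k=|U|k(N-k)/2$. The diameter $R=\sum_ky_k$ thus has mean square $O(N^{-2}\ln^2N)$.

Take the trial state $Ff_1(X)f_2(R)$, with fixed smooth functions $f_1$ and $f_2$. Here $f_1$ is supported in $(\ell/3,2\ell/3)$, while $f_2=1$ for $R\le\ell/6$ and $f_2=0$ for $R\ge\ell/3$. This state is confined to $(0,\ell)$. Since $|\nabla X|^2=1/N$ and $|\nabla R|^2=2$, it shows that $E-e_N=O(1/N)$.

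By energy conservation, both terms on the right of \eqref{gs} are $O(1/N)$ at all times. The second term shows that the barrier is occupied with probability $O(1/N)$. If the barrier is empty and both wells are occupied, then some $y_k\ge b$.

The exponential law of rate $r$ obeys the Poincar\'e inequality $\operatorname{Var}f\le4r^{-2}\langle|f'|^2\rangle$ \cite{BL}. Splitting $f$ into its mean and the remainder gives
\[
\langle|f|^2\,\mathbf 1_{y\ge b}\rangle\le8r^{-2}\langle|f'|^2\rangle+2e^{-rb}\langle|f|^2\rangle .
\]
Apply this to $f=\psi(t)/F$ in the variable $y_k$, with $X$ and the other gaps fixed. Since $|\partial f/\partial y_k|^2\le k(N-k)N^{-1}|\nabla f|^2$,
\[
\sum_k\Prob_t(y_k\ge b)\le\sum_k\Big[\frac{32}{U^2Nk(N-k)}\,O(1/N)+2e^{-r_kb}\Big]=O(1/N).
\]
Adding the two probabilities proves the theorem. \hfill$\square$
\medskip

We close with the scope of these results. The fate of correlated tunneling at large $N$ depends on the sign of the interaction: it is lost for all three repulsive potentials, and becomes perfect for contact attraction. Theorem 1 excludes full correlation, but it does not show that the particles become statistically independent. Its exponents are not optimized and its constants grow rapidly with the barrier, so it does not locate the crossover for a given experiment. It also counts particles up to the position of the initial wall. If one prepares at $c=\ell$ but counts up to the middle of the barrier, \eqref{main} applies only with $\eps^4\geq b/2$, and the bound no longer vanishes with $h$. Whether the probability still tends to zero as $N\to\infty$ in that case, and whether the decay in \eqref{cor} is in fact exponential in $N$, remain open.

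\end{document}
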